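\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lead}{\operatorname{lead}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Leading exponents of tropical permutation invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen proved that the tropical polynomial invariants of a permutation group form a finitely generated semiring exactly when the group is generated by $2$-cycles. We give a short proof that uses no convex geometry. The $2$-cycles are found by removing one factor from the leading term of one explicit invariant. The proof works over every additively idempotent, multiplicatively cancellative semiring.
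\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Tropical polynomial invariants}
Let $\T=\R\cup\{-\infty\}$ be the tropical semiring, in which the sum $a\oplus b$ is the maximum of $a$ and $b$, and the product is the usual sum. A subgroup $G\subseteq S_n$ permutes the variables of tropical polynomials, and one can ask whether finitely many invariants generate all the others. Carlsson and Kali\v{s}nik Verov\v{s}ek~\cite{CK} showed that the answer is yes for $G=S_n$, and no for $S_2$ acting simultaneously on two pairs of variables.

Derksen settled the question for all $G$ in \cite[Theorem~1.1]{Derksen}. His proof allows coefficients in any \emph{convex} semiring, that is, any semiring with idempotent addition and cancellative multiplication. Examples are $\T$ and the boolean semiring. We will reprove his theorem in this generality.

\begin{theorem}[Derksen]\label{theo:main}
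Let $R$ be a convex semiring and let $G\subseteq S_n$ be a subgroup. Then $R[x_1,\dots,x_n]^G$ is finitely generated over $R$ if and only if $G$ is generated by $2$-cycles.
\end{theorem}

The two directions are Theorems~\ref{theo:if} and~\ref{theo:onlyif} below. No result from the literature is needed in their proofs. Rational and separating invariants are not discussed here; for those, see \cite{Derksen,Kubo}.

The proof of the ``only if'' direction in \cite[\S3.3]{Derksen}, which is the only one we know in the literature, passes to Newton polytopes. It uses the connectedness of the graph of a polytope, the description of the edges of a Minkowski sum, and an inductively constructed infinite sequence of vectors in general position. We keep track of just one exponent of each polynomial, the lexicographically largest.

\subsection{SAGBI bases}
Over a field, a set of invariants is called a \emph{SAGBI basis} if its leading exponents generate the monoid of leading exponents of all invariants. G\"obel~\cite{Goebel} proved that a permutation group has a finite SAGBI basis for the lexicographic order only if it is generated by $2$-cycles. Kuroda~\cite{Kuroda}, Reichstein~\cite{Reichstein}, and Thi\'ery and Thomass\'e~\cite{TT} extended this to all term orders.

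Our starting point is that terms never cancel in an idempotent semiring, so that \emph{every} generating set is a SAGBI basis for \emph{every} term order. At this point one could finish by quoting G\"obel's theorem, but a direct argument takes only a paragraph. The closest earlier argument is that of \cite{TT}. From it we take the idea of starting with two indices in the same orbit and looking near a vector with two equal entries. In \cite{TT} the term order is given in advance, and the proof follows a line segment, attached to a minimal such pair, to show that a certain cone is not closed. We are free to choose the order after the pair. The cone and the segment can then be replaced by the subtraction of a single vector.

\subsection{Symmetric polynomials over semirings}
The ``if'' direction is derived in \cite[\S3.2]{Derksen} from Rado's theorem on the permutohedron. We use instead the exchange argument that Kali\v{s}nik and Le\v{s}nik~\cite[\S3]{KL} gave for symmetric polynomial functions. Our only changes are to make all the exchanges at once and to allow several orbits.

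\section{Tropical algebra}

\subsection{Convex semirings}
All semirings are commutative. They have an additive identity ${\bf 0}$, which is absorbing for multiplication, and a multiplicative identity ${\bf 1}\neq{\bf 0}$. We write $a\oplus b$ for the sum and $ab$ for the product.

\begin{definition}[\cite{Derksen}]
A semiring is \emph{convex} if $a\oplus a=a$ for all $a$, and $ac=bc$ implies $a=b$ whenever $c\neq{\bf 0}$.
\end{definition}

In a convex semiring, $a\leq b$ means $a\oplus b=b$. This is a partial order in which $\oplus$ is the least upper bound, and it is preserved by multiplication. Sums and products of nonzero elements are nonzero: if $a\oplus b={\bf 0}$ then $a=a\oplus(a\oplus b)=a\oplus b={\bf 0}$, and for products we use cancellation.

The next lemma is proved by the same cancellation trick as the Frobenius identity in \cite[\S2.4]{Derksen}.

\begin{lemma}\label{lem:exchange}
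For nonzero elements $a,b$ of a convex semiring and $k\geq 1$ we have $a^{k-1}b\leq a^k\oplus b^k$.
\end{lemma}
\begin{proof}
The nonzero element $u=(a\oplus b)^{k-1}$ is the sum of all monomials of degree $k-1$ in $a$ and $b$. Every monomial of degree $2k-1$ is divisible by $a^k$ or by $b^k$, so it occurs in the expansion of $(a^k\oplus b^k)u$. Hence $(a^{k-1}b\oplus a^k\oplus b^k)u=(a^k\oplus b^k)u$. Now cancel $u$.
\end{proof}

\subsection{Polynomial semirings and leading exponents}
Fix a convex semiring $R$, and let $R\{x_1,\dots,x_n\}$ be the semiring of formal polynomials $\bigoplus_\alpha c_\alpha x^\alpha$, where $\alpha\in\N^n$ and $\N=\{0,1,2,\dots\}$. Let $\succeq$ be the lexicographic order on $\N^n$, in which the first coordinate is compared first.

\begin{definition}
The \emph{leading exponent} $\lead(f)$ of a nonzero polynomial $f=\bigoplus_\alpha c_\alpha x^\alpha$ is the lexicographically largest $\alpha$ with $c_\alpha\neq{\bf 0}$.
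\end{definition}

Nonzero coefficients cannot add or multiply to ${\bf 0}$. So if $f$ and $g$ are nonzero, then so are $f\oplus g$ and $fg$, and
\begin{equation}\label{eq:lead}
\lead(f\oplus g)=\max\{\lead(f),\lead(g)\},\qquad \lead(fg)=\lead(f)+\lead(g).
\end{equation}

The polynomial semiring $A=R[x_1,\dots,x_n]$ of Theorem~\ref{theo:main} is obtained by identifying formal polynomials $f$ and $g$ whenever $uf=ug$ for some nonzero formal polynomial $u$. By construction, $A$ is convex and $S_n$ acts on it by permuting the variables. If $uf=ug$, then either $f=g={\bf 0}$, or both are nonzero and $\lead(f)=\lead(g)$ by (\ref{eq:lead}). So $\lead$ is well defined on $A\setminus\{{\bf 0}\}$, and (\ref{eq:lead}) holds there too.

\begin{remark}
This remark only serves to match the conventions of \cite{Derksen}, where the identification is made for one variable at a time. That gives the same semiring. Indeed, by induction on $n$, it identifies $f$ and $g$ exactly when, for some nonzero $u$, the coefficients of each power of $x_n$ in $uf$ and $ug$ become equal after multiplication by a nonzero polynomial in $x_1,\dots,x_{n-1}$. If $v$ is the product of these finitely many multipliers, then $vuf=vug$.

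For $R=\T$ one may also define $A$ by identifying polynomials that give the same function on $\R^n$. The proofs below apply to this definition without change. They only need $A$ to be a convex quotient of the formal polynomial semiring on which the $S_n$-action and $\lead$ are well defined. The function determines $\alpha=\lead(f)$, because $f(t^n,\dots,t^2,t)=\alpha_1t^n+\cdots+\alpha_nt+c_\alpha$ for all large real $t$.
\end{remark}

\section{Tropical invariants}

\subsection{The transfer map}
Let $G\subseteq S_n$ be a subgroup. We write $\sigma\cdot x^\alpha=x^{\sigma\alpha}$, so $\sigma$ moves the entry of $\alpha$ in position $i$ to position $\sigma(i)$. The \emph{transfer} of $f\in A$ is the invariant
\[
\Tr(f)=\bigoplus_{\sigma\in G}\sigma\cdot f.
\]
The map $\Tr$ is $A^G$-linear, so it preserves $\leq$, and it fixes all invariants because addition is idempotent. In particular, every invariant is an $R$-linear combination of the elements $\Tr(x^\alpha)$. The leading exponent of $\Tr(x^\alpha)$ is the lexicographically largest vector in the orbit $G\alpha$.

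If $f$ is a nonzero invariant and $\sigma\in G$, then applying $\sigma$ to an expression for $f$ gives another expression for $f$, in which the exponent $\sigma\lead(f)$ occurs. Therefore
\begin{equation}\label{eq:orbit}
\lead(f)\succeq\sigma\lead(f)\qquad\text{for all nonzero $f\in A^G$ and all $\sigma\in G$.}
\end{equation}

\subsection{Products of symmetric groups}
We recall a standard fact.

\begin{lemma}\label{lem:cycles}
The group $G$ is generated by $2$-cycles if and only if $(i\ j)\in G$ for all $i\neq j$ that lie in the same $G$-orbit.
\end{lemma}
\begin{proof}
If the condition holds, then $G$ is the product of the groups $\Sym(O)$ over its orbits $O$, and these are generated by $2$-cycles. Conversely, ``$i=j$ or $(i\ j)\in G$'' is an equivalence relation, because $(i\ k)=(i\ j)(j\ k)(i\ j)$ for distinct $i,j,k$. Every $2$-cycle in $G$ maps each class to itself. If the $2$-cycles generate $G$, then each orbit lies in one class.
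\end{proof}

For $T\subseteq\{1,\dots,n\}$ let $x_T$ be the product of the $x_i$ with $i\in T$. For a $G$-orbit $O\subseteq\{1,\dots,n\}$ and $1\leq k\leq |O|$, let $e_{O,k}\in A^G$ be the sum of the $x_T$ over all $k$-element subsets $T\subseteq O$.

\begin{theorem}\label{theo:if}
If $G$ is generated by $2$-cycles, then the $n$ invariants $e_{O,k}$ generate $A^G$ over $R$.
\end{theorem}
\begin{proof}
We show by induction on $\alpha_1+\cdots+\alpha_n$ that $\Tr(x^\alpha)$ is a product of the $e_{O,k}$. For $\alpha=0$ it is the empty product. Otherwise, choose an orbit $O$ such that $S=\{i\in O\mid\alpha_i>0\}$ is nonempty. Write $x^\alpha=x^\beta x_S$ and $e=e_{O,|S|}$. It suffices to prove that
\[
\Tr(x^\alpha)=\Tr(x^\beta)\,e.
\]
Applying $\Tr$ to $x^\alpha\leq x^\beta e$ gives the inequality $\leq$. In the same way, $\geq$ will follow from $x^\beta e\leq\Tr(x^\alpha)$.

So let $T\subseteq O$ with $|T|=|S|$, and choose a bijection $i\mapsto i'$ from $S\setminus T$ to $T\setminus S$. The variables $x_{i'}$ do not occur in $x^\alpha$. Writing $x^\alpha=y\prod_{i\in S\setminus T}x_i^{\alpha_i}$, we get from Lemma~\ref{lem:exchange} that
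\[
x^\beta x_T=y\prod_{i\in S\setminus T}x_i^{\alpha_i-1}x_{i'}\leq y\prod_{i\in S\setminus T}\big(x_i^{\alpha_i}\oplus x_{i'}^{\alpha_i}\big).
\]
Each monomial in the expansion of the right-hand side is obtained from $x^\alpha$ by applying some of the $2$-cycles $(i\ i')$, which lie in $G$ by Lemma~\ref{lem:cycles}. Hence $x^\beta x_T\leq\Tr(x^\alpha)$. Summing over $T$ completes the proof.
\end{proof}

\subsection{Arbitrary permutation groups}

\begin{theorem}\label{theo:onlyif}
If $A^G$ is finitely generated over $R$, then $G$ is generated by $2$-cycles.
\end{theorem}
\begin{proof}
Take two distinct indices in the same orbit, and renumber the variables so that they are $1$ and $2$. By Lemma~\ref{lem:cycles} it suffices to show that $(1\ 2)\in G$. Fix finitely many nonzero generators of $A^G$, and let $d\in\N$ bound all entries of their leading exponents. Choose $\alpha\in\N^n$ with
\[
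\alpha_2=\alpha_1+1\qquad\text{and}\qquad \alpha_k-\alpha_{k+1}>d\quad\text{for }2\leq k<n,
\]
and choose $\sigma\in G$ with $\sigma\alpha=\lead(\Tr(x^\alpha))$. Some element of $G$ moves the entry $\alpha_2$ to the first position, which makes $\alpha$ lexicographically larger. So $\sigma\neq 1$.

Write $\Tr(x^\alpha)$ as a polynomial in the generators. By (\ref{eq:lead}), there are generators $f_1,\dots,f_r$, not necessarily distinct, with $\sigma\alpha=\lead(f_1)+\cdots+\lead(f_r)$. Thus $\alpha$ is the sum of the vectors $\sigma^{-1}\lead(f_s)$. Since $\alpha_2>\alpha_1$, one of them, say $\gamma=\sigma^{-1}\lead(f_1)$, satisfies $\gamma_2>\gamma_1$. The entries of $\gamma$ lie between $0$ and $d$, so $\beta=\alpha-\gamma$ satisfies
\begin{equation}\label{eq:decreasing}
\beta_1\geq\beta_2>\beta_3>\cdots>\beta_n.
\end{equation}
Now $\sigma\beta$ is the leading exponent of the invariant $f_2\cdots f_r$, so $\sigma\beta\succeq\beta$ by (\ref{eq:orbit}). But a weakly decreasing vector is the lexicographically largest of its rearrangements, so $\sigma\beta=\beta$. By (\ref{eq:decreasing}), the only nontrivial permutation that can fix $\beta$ is $(1\ 2)$. We conclude that $(1\ 2)=\sigma\in G$.
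\end{proof}

This completes the proof of Theorem~\ref{theo:main}. Finiteness was used only through the bound $d$, so the argument also produces explicit invariants that are not generated in low degree.

\begin{example}
Let $G\subseteq S_3$ be the cyclic group of order $3$, and take $\alpha=(d,d+1,0)$ in the proof above. Since $(1\ 2)\notin G$, the invariant
\[
x_1^dx_2^{d+1}\oplus x_2^dx_3^{d+1}\oplus x_3^dx_1^{d+1}
\]
is not a polynomial in the invariants of degree at most $d$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CK}
G.~Carlsson and S.~Kali\v{s}nik Verov\v{s}ek,
\emph{Symmetric and $r$-symmetric tropical polynomials and rational functions},
J. Pure Appl. Algebra \textbf{220} (2016), 3610--3627.

\bibitem{Derksen}
H.~Derksen,
\emph{Tropical invariants for permutation group actions},
arXiv:2512.13452 (2025).

\bibitem{Goebel}
M.~G\"obel,
\emph{A constructive description of SAGBI bases for polynomial invariants of permutation groups},
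J. Symbolic Comput. \textbf{26} (1998), 261--272.

\bibitem{KL}
S.~Kali\v{s}nik and D.~Le\v{s}nik,
\emph{Symmetric polynomials in upper-bound semirings},
arXiv:1801.08882 (2018).

\bibitem{Kubo}
S.~Kubo,
\emph{The basic tropical polynomials generate the semifield of $r$-symmetric tropical rational functions},
arXiv:2608.06857 (2026).

\bibitem{Kuroda}
S.~Kuroda,
\emph{The infiniteness of the SAGBI bases for certain invariant rings},
Osaka J. Math. \textbf{39} (2002), 665--680.

\bibitem{Reichstein}
Z.~Reichstein,
\emph{SAGBI bases in rings of multiplicative invariants},
Comment. Math. Helv. \textbf{78} (2003), 185--202.

\bibitem{TT}
N.~M.~Thi\'ery and S.~Thomass\'e,
\emph{Convex cones and SAGBI bases of permutation invariants},
in: Invariant Theory in All Characteristics, CRM Proc. Lecture Notes \textbf{35}, Amer. Math. Soc., 2004, 259--263; arXiv:math/0607380.

\end{thebibliography}

\end{document}
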